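\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\TV}{\|P-Q\|_{\mathrm{TV}}}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Detecting Tampering with Geodesics]{Detecting Tampering with Geodesics:\\ Transitive Graphs and Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random geodesic is added to the open edges of bond percolation. Pinsky showed that for diameter paths of the hypercube, this stops being detectable at the threshold where such paths begin to appear on their own, and that the same principle fails for other structures. We prove the principle, with the sharp constant, for every invariant distribution on geodesics of length $O(\log|V|)$, for sparse percolation on a transitive graph with few short geodesics. We then treat the permutahedron, whose diameter paths, the sorting networks, are too long for this result. There the thresholds for existence, detection and recovery all equal $\frac4{\sqrt e\,n}$. Above the threshold we find the limit laws of the number of open sorting networks and the limit of the total variation distance.
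\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $G_n$ be a finite graph with vertex set $V_n$. Declare its edges open independently with probability $p=p_n$, and call the resulting measure $P$. Let $\mu=\mu_n$ be a probability measure on the oriented geodesics $X=X_0X_1\cdots X_N$ of a given length $N=N_n$. We tamper with the configuration by sampling $X$ from $\mu$ and opening all its edges, and we write $Q$ for the law of the outcome. In the terminology of Pinsky \cite{P}, the tampering is \emph{detectable} if $\TV\to1$, \emph{strongly undetectable} if $\TV\to0$, and \emph{weakly undetectable} if the distance stays away from both values. One has
\begin{equation}\label{LR}
L\equiv\frac{dQ}{dP}=p^{-N}\mu(X\text{ is open}),\qquad \TV=E(1-L)^+ .
\end{equation}
If $\mu$ is uniform on a family of paths and $Z_n$ counts its open members, then $L=Z_n/EZ_n$. Strong undetectability is then the weak law of large numbers for $Z_n$.

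A \emph{diameter path} is a geodesic of maximal length. For a uniform diameter path of the $n$-dimensional hypercube, it was proved in \cite{P} that the threshold for detection coincides with the threshold for the existence of an open diameter path. It is $\frac e{2n}$, or $\frac en$ if the starting point is prescribed; for existence in the latter case see also \cite{FP,ADEK}. It was observed in \cite{P} that one would naively expect such a coincidence in general, but that it fails for Hamiltonian paths and for increasing subsequences. How far does it extend for geodesics?

Our first result is a general one. Assume that $\mu$ is invariant under a vertex-transitive group of automorphisms of $G_n$, that $N\to\infty$, and that for some constant $\kappa\ge1$,
\begin{equation}\label{hyp}
\begin{gathered}
\text{two vertices at distance $g$ are joined by at most $g^{\kappa g}$ geodesics,}\\
N\le\kappa\log|V_n|,\qquad N^{-\kappa}\le p_n\to0 .
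\end{gathered}
\end{equation}
For a set $S$ of edges write $\mu[S]=\mu(X\supset S)$, and for a geodesic $X$ define
$$
q(X)=\max_{\emptyset\ne S\subset X}\mu[S]^{1/|S|}.
$$
This is the largest first moment threshold of a piece of $X$; for subgraphs of the complete graph it was introduced in \cite{MNSZ}.

\begin{theorem}\label{general}
Under the above assumptions, the following hold for every $\epsilon\in(0,1)$.

\noindent i. With $P$-probability tending to 1, no geodesic $X$ of length $N$ with $q(X)\ge(1+\epsilon)p$ is open;

\noindent ii. $\mu\big(q(X)\ge(1+\epsilon)p\big)-o(1)\le\TV\le\mu\big(q(X)>(1-\epsilon)p\big)+o(1)$.
\end{theorem}

Thus, up to a factor $1+o(1)$ in $p$, the tampering can be seen only when the added path is of a kind that does not occur naturally. For a nonempty invariant family $\Gamma$ of geodesics of length $N$, let $q(\Gamma)$ be the minimum of $\max_{S\neq\emptyset}\mu[S]^{1/|S|}$ over all probability measures $\mu$ on $\Gamma$.

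\begin{corollary}\label{KK}
Assume \eqref{hyp}. If $p\le(1-\epsilon)q(\Gamma)$, then with probability tending to 1 no member of $\Gamma$ is open. If $p\ge(1+\epsilon)q(\Gamma)$, then some $\mu$ on $\Gamma$ gives a strongly undetectable tampering; in particular, with probability tending to 1 some member of $\Gamma$ is open.
\end{corollary}

Up to normalization, $q(\Gamma)$ is the fractional expectation threshold. For general families it determines the true threshold within a factor $O(\log N)$ \cite{FKNP}; here the factor is $1+o(1)$. Sharp results in a similar spirit were proved in \cite{MNSSZ} for the recovery of dense planted subgraphs.
\medskip

\noindent\it Example.\rm\ The conditions on $G_n$ and $N$ in \eqref{hyp} hold for all geodesics in Hamming graphs, in Johnson graphs, and in the Cayley graph of $S_n$ generated by all transpositions. In the hypercube one may take a uniform starting point and an arbitrary law for the order in which the coordinates change. If that order is uniform, then $\mu[S]\le 2n2^{-n}(e/n)^{|S|}$ and $\mu[X]=1/(2^{n-1}n!)$. Hence $q(X)\sim\frac e{2n}$, which recovers part (a) of the theorem in \cite{P}.
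\medskip

Our main result concerns a graph to which Theorem \ref{general} does not apply. The \emph{permutahedron} is the Cayley graph of $S_n$ generated by the transpositions $s_i=(i,i+1)$. Its diameter is $N=\binom n2$, which is much larger than $\log n!$. The diameter paths starting at the identity end at the reverse permutation $w_0$ and are called \emph{sorting networks}. Uniform sorting networks were introduced in \cite{AHRV}; their local limit was found in \cite{ADHV,GR} and their global limit in \cite{D}. Percolation on the permutahedron was studied in \cite{CDE}, where the giant component was shown to appear at $p=\frac1n$. To our knowledge, the threshold for an open sorting network has not been determined before. Put
$$
\gamma_c=\frac4{\sqrt e}=2.426\ldots.
$$

For $\gamma>\gamma_c$, consider a Galton--Watson tree with Poisson($\gamma$) offspring and survival probability $\zeta$. Give its edges independent weights distributed as $\frac8{\pi\gamma}\sqrt{U(1-U)}$, with $U$ uniform on $[0,1]$. Let $W_k$ be the sum, over the paths from the root to generation $k$, of the product of the weights. Let $W$ be the limit of this martingale, and let $W'$ be an independent copy.

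\begin{theorem}\label{perm}
\noindent a. Let $\mu$ be uniform on all diameter paths of the permutahedron.

\noindent i. If $p_n\le\frac\gamma n$ with $\gamma<\gamma_c$, then $P(Z_n=0)\to1$ and the tampering is detectable;

\noindent ii. If $p_n\ge\frac\gamma n$ with $\gamma>\gamma_c$, then $Z_n/EZ_n\to1$ in probability and the tampering is strongly undetectable.

\noindent b. Let $\mu$ be uniform on the sorting networks.

\noindent i. If $p_n\le\frac\gamma n$ with $\gamma<\gamma_c$, then $P(Z_n=0)\to1$ and the tampering is detectable;

\noindent ii. If $np_n\to\gamma\in(\gamma_c,\infty)$, then $Z_n/EZ_n\to WW'$ in distribution under $P$, and
$$
P(Z_n\ge1)\to\zeta^2,\qquad \TV\to E(1-WW')^+\in(0,1);
$$

\noindent iii. If $np_n\to\infty$, then the tampering is strongly undetectable.

\noindent c. Let $X$ be the sorting network added in part (b).

\noindent i. If $p_n\le\frac\gamma n$ with $\gamma<\gamma_c$, then the number of edges of $X$ that are missed by some open sorting network of the tampered graph is tight;

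\noindent ii. If $p_n\ge\frac\gamma n$ with $\gamma>\gamma_c$, then any set of $N$ edges chosen on the basis of the tampered graph contains only $o(N)$ edges of $X$ in expectation.
\end{theorem}

\noindent\bf Remark.\rm\ In the hypercube, two vertices at distance $g$ are joined by exactly $g!$ geodesics, and the computation in \cite{P} rests on this. In the permutahedron the corresponding number is the number of reduced words of a permutation, which varies enormously and has no general product formula. We show instead that along a random sorting network its logarithm has a convex mean, and is concentrated when $g=O(n)$. We then combine this with the classical method of estimating the overlap of two independent paths \cite{CD,FP}. The first moment threshold need not be correct for path problems in high dimension; see \cite{M}. We do not treat the critical case $np_n\to\gamma_c$.
\medskip

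Section 2 contains an overlap estimate and the proofs of Theorem \ref{general} and Corollary \ref{KK}. In section 3 we derive Theorem \ref{perm} from two propositions on random sorting networks, which are proved in section 4.

\section{Proof of Theorem \ref{general} and Corollary \ref{KK}}

Suppose that two vertices at distance $g$ are joined by at most $c_g$ geodesics. Fix an integer $r$, $1\le r<N$, and put $\beta=\sum_{g=1}^rc_gp^g$. A \emph{gap} of $I\subset[N]$ is a maximal interval of $[N]\setminus I$. Let $\bar I$ be obtained from $I$ by filling every gap of length at most $r$ that lies between two elements of $I$. Call $J$ \emph{coarse} if $\bar J=J$. Since a gap is specified by its first point and its length,
\begin{equation}\label{fill}
\sum_{I:\,\bar I=J}\ \prod c_gp^g\le(1+\beta)^{|J|},
\end{equation}
where the product runs over the lengths $g$ of the filled gaps of $I$.

For geodesics $X,Y$, let $I=I(X,Y)$ be the set of $j$ for which the edge $X_{j-1}X_j$ belongs to $Y$. Write $X_J$ for the list of oriented edges $X_{j-1}X_j$, $j\in J$. Given a set $\T$ of geodesics, define
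$$
L_\T=p^{-N}\mu(X\in\T,\ X\text{ is open}),\qquad \sigma(J)=\max_\xi\mu(X\in\T,\ X_J=\xi).
$$

\begin{lemma}\label{overlap}
For every geodesic $Y$ of length $N$ and every nonempty coarse $J$,
$$
\sum_{X\in\T:\,\bar I=J}\mu(X)p^{-|I|}\le2N\Big(\frac{1+\beta}p\Big)^{|J|}\sigma(J).
$$
If $Y$ and all members of $\T$ have the same starting point and the same endpoint, this holds without the factor $2N$, with $\bar I$ redefined by filling all gaps of length at most $r$, including those at the ends.
\end{lemma}

\noindent\it Proof.\rm\ Fix $I$. The first edge of $X_I$ is one of the $2N$ oriented edges of $Y$. Distances along a geodesic are graph distances, so this edge determines all of $X_I$, and hence the endpoints of the filled gaps. Thus $X_J$ takes at most $2N\prod c_g$ values. Now use $p^{-|I|}=p^{-|J|}\prod p^g$ and \eqref{fill}. In the second case $X_I=Y_I$, and the endpoints of every gap are known. \hfill$\square$
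\medskip

As $EL_\T^2=\sum_{X,Y\in\T}\mu(X)\mu(Y)p^{-|I(X,Y)|}$, the lemma gives
\begin{equation}\label{var}
\text{Var}(L_\T)\le2N\sum_{J\ne\emptyset\text{ coarse}}\Big(\frac{1+\beta}p\Big)^{|J|}\sigma(J).
\end{equation}

\noindent\it Proof of Theorem \ref{general}.\rm\ Take
$$
c_g=g^{\kappa g},\qquad r=\lfloor p^{-1/(2\kappa)}\rfloor,\qquad s=\frac{\log|V_n|}{2\log(1/p)},
$$
so that $p^{-s}=|V_n|^{1/2}$. Then $\beta\to0$, and this remains so if $p$ is replaced by $2p$ in the sum defining $\beta$. A coarse set consists of at most $N/r+1$ intervals, and $r\le\sqrt N$. Hence there are $\exp(O(N\log r/r))$ coarse sets. Since $s\ge N/(2\kappa\log(1/p))$, both this number and $N$ are $e^{o(s)}$. By invariance each $X_j$ is uniform on $V_n$, so for nonempty $J$ and $S$,
\begin{equation}\label{unif}
\sigma(J)\le|V_n|^{-1},\qquad\mu[S]\le(N+1)|V_n|^{-1}.
\end{equation}

Call $S\neq\emptyset$ \emph{suspicious} if $\mu[S]\ge((1+\epsilon)p)^{|S|}$. By \eqref{unif}, this forces $|S|>s$ for large $n$. If $S$ occupies the times $I$ on one geodesic, then on any other it occupies a translate of $I$ or of its reflection. Therefore the sum of $\mu[S]$ over all $S$ that can occupy $I$ is at most $2N$, and at most $2N((1+\epsilon)p)^{-|I|}$ of these sets are suspicious. Each can be placed at the times $I$ in at most two ways, and then extended to $\bar I$ in at most $\prod c_g$ ways. An open geodesic containing a suspicious set contains an open extension of this kind. By \eqref{fill}, with $(1+\epsilon)p$ in place of $p$, the probability of this is at most
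$$
4N\sum_{|I|>s}(1+\epsilon)^{-|I|}\prod c_gp^g\le4N\sum_{J\text{ coarse},\,|J|>s}\Big(\frac{1+o(1)}{1+\epsilon}\Big)^{|J|}\to0 .
$$
This proves (i), and with it the lower bound in (ii).

For the upper bound, let $\T=\{X:q(X)\le(1-\epsilon)p\}$. Then $\sigma(J)\le((1-\epsilon)p)^{|J|}$, so the terms of \eqref{var} with $|J|>s$ contribute at most $e^{o(s)}(1-\epsilon)^s$. By \eqref{unif}, the others contribute at most $e^{o(s)}|V_n|^{-1/2}$. Thus $\text{Var}(L_\T)\to0$, and $\TV\le E(1-L_\T)^+\le\mu(\T^c)+o(1)$. \hfill$\square$
\medskip

\noindent\it Proof of Corollary \ref{KK}.\rm\ A minimizing $\mu$ can be averaged over the group, so the second statement follows from Theorem \ref{general}. For the first, let $p'=(1+\epsilon)p<q(\Gamma)$. Every $\mu$ on $\Gamma$ has $\max_S\mu[S](p')^{-|S|}>1$. By the minimax theorem, there is a probability measure $\nu$ on nonempty edge sets such that
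$$
\sum_{S\subset X}\nu(S)(p')^{-|S|}\ge1,\quad\text{for all }X\in\Gamma.
$$
We may take $\nu$ invariant. The part of this sum with $|S|\le s$ then equals its average over the orbit of $X$, which by \eqref{unif} is at most $(N+1)|V_n|^{-1/2}\le\frac12$. So if a member of $\Gamma$ is open, then $\sum_{|S|>s}\nu(S)(p')^{-|S|}1_{\{S\text{ open}\}}\ge\frac12$. The expectation of this last sum is at most $(1+\epsilon)^{-s}\to0$. \hfill$\square$

\section{Proof of Theorem \ref{perm}}

From now on $N=\binom n2$ and $n$ is large. Let $R(u,v)$ be the number of geodesics from $u$ to $v$, and let $R(u)=R(\text{id},u)$ and $R_n=R(w_0)$.
\medskip

\noindent\it Proof of (a-i) and (b-i).\rm\ Stanley's formula \cite{S} and Stirling's formula give
\begin{equation}\label{stanley}
R_n=\frac{N!}{\prod_{i=1}^{n-1}(2i-1)^{n-i}},\qquad\log R_n=N\log\frac n{\gamma_c}+O(n\log n).
\end{equation}
In both cases $EZ_n\le n!R_np^N\to0$, whereas $Q(Z_n\ge1)=1$. \hfill$\square$
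\medskip

The remaining parts need some preparation. Opening further edges independently transforms $P$ and $Q$ into the corresponding measures with a larger $p$. Hence $\TV$ is nonincreasing in $p$, and it suffices to prove (a-ii) and (c-ii) when $np\to\gamma\in(\gamma_c,\infty)$.

Unless stated otherwise, $\mu$ is uniform on sorting networks. Write $X_j=s_{a_1}\cdots s_{a_j}$, and call $a_1,\dots,a_N$ the \emph{letters} of $X$. The \emph{rotation}
$$
(a_1,\dots,a_N)\mapsto(a_2,\dots,a_N,n-a_1)
$$
is a bijection of the sorting networks \cite{AHRV}. So the letters are stationary, and $R(X_i,X_j)$ is distributed as $R(X_{j-i})$. A geodesic is determined by the order in which it exchanges pairs, so we may take $c_g=g!$.

Define $\phi(g)=E_\mu\log R(X_g)$, and let $h(g)$ be the entropy of $(a_1,\dots,a_g)$. By stationarity $h$ is concave, with $h(0)=0$ and $h(N)=\log R_n$. Given $X_g$, or given the last $N-g$ letters, the first $g$ letters are uniform among $R(X_g)$ possibilities. Thus $\phi(g)$ equals $\log R_n-h(N-g)$, and it also equals $h(g)$ minus the entropy of $X_g$. At most $\binom{g+n}n$ permutations have $g$ inversions. We conclude that $\phi$ is convex, and that
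\begin{equation}\label{phi}
\frac gN\log R_n-\log\binom{g+n}n\le\phi(g)\le\frac gN\log R_n.
\end{equation}
For every $\epsilon>0$ there is an integer $T\ge1$ such that
\begin{equation}\label{T}
\binom{g+n}n\le\big(e(1+g/n)\big)^n\le e^{\epsilon g},\quad\text{for }g\ge Tn.
\end{equation}

We need the following two propositions, whose proofs are postponed to section 4.

\begin{proposition}\label{conc}
For every $K>0$, for large $n$ and all $g\le Kn$,
$$
\mu\big(|\log R(X_g)-\phi(g)|>n^{2/3}\big)\le n^{-10}.
$$
\end{proposition}

\begin{proposition}\label{start}
i. For large $n$ and $1\le m\le n/3600$,
$$
\mu\big(R(X_m,w_0)>(2.4/n)^mR_n\big)\le3e^{-m/200}.
$$

\noindent ii. Let $\rho_i=\mu(a_1=i)$. Then $\rho_i=\rho_{n-i}$, and $n\rho_i-\frac8\pi\sqrt{\frac in(1-\frac in)}\to0$ uniformly in $i$. For fixed $m$, the total variation distance between the law of $(a_1,\dots,a_m)$ and $\rho^{\otimes m}$ tends to 0.
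\end{proposition}

Assume that $np\to\gamma\in(\gamma_c,\infty)$. Choose $\epsilon\in(0,1)$ with $e^{3\epsilon}\gamma_c<\gamma$, choose $T$ as in \eqref{T}, and set
$$
p_1=\frac{e^{3\epsilon}\gamma_c}n,\qquad\ell=Tn,\qquad r=\Big\lfloor n\min\Big(\frac1{7200},\frac1{3\gamma}\Big)\Big\rfloor .
$$
Then $\beta=\sum_{g\le r}g!p^g\le2p$. The function $F(g)=\phi(g)+g\log p_1$ is convex and vanishes at 0, so $F(g)/g$ is nondecreasing. By \eqref{stanley}--\eqref{T} and the bound $\phi(r)\le r\log r$,
\begin{equation}\label{F}
F(r)\le-r,\qquad F(g)\ge\epsilon g\quad\text{for }g\ge\ell.
\end{equation}

Let $\T$ consist of the networks all of whose rotations satisfy $|\log R(X_g)-\phi(g)|\le n^{2/3}$ for every $g\le4\ell$. This set is invariant under rotation, and $\mu(\T)\to1$ by Proposition \ref{conc}. With $\sigma$ defined from this $\T$, the central estimate is the following.

\begin{proposition}\label{bulk}
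The sum of $\big(\frac{1+\beta}p\big)^{|J|}\sigma(J)$ over all coarse $J$ that meet $[r,N-r]$ tends to 0.
\end{proposition}

\noindent\it Proof.\rm\ The positive constants $c,C$ below do not depend on $n$ or $J$. Choose $0=x_0<x_1<\cdots<x_M=N$ with all spacings in $[\ell,2\ell]$. Cutting $(0,N]$ at the $x_i$ with $i$ even, or at those with $i$ odd, gives two partitions into \emph{windows} with lengths in $[\ell,4\ell]$. Say that $j$ is \emph{deep} in the window $(x,y]$ if $x+r\le j\le y-r$. Every $j\in[r,N-r]$ is deep in a window of at least one partition.

Fix $J$, $\xi$ and one of the partitions, and condition on the positions of $X$ at its cut points. The pieces of $X$ in the windows become independent uniform geodesics. Call a piece \emph{regular} if $|\log R(X_i,X_j)-\phi(j-i)|\le n^{2/3}$ for all pairs of its vertices with $i<j$. If $X\in\T$, all the pieces are regular.

Let $(x,y]$ be a window of length $w$ that meets $J$. Let $g_1,\dots,g_d$ be the lengths of the maximal intervals of $(x,y]\setminus J$. As $J$ is coarse, $d\le4\ell/r+2\le C$. The endpoints of these $d$ stretches are determined by $X_x$, $X_y$ and $\xi$. So if there is a regular piece agreeing with $\xi$, then at most $\prod_ie^{\phi(g_i)+n^{2/3}}$ pieces agree with $\xi$, out of a total of at least $e^{\phi(w)-n^{2/3}}$. The conditional probability that the piece is regular and agrees with $\xi$ is therefore at most
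\begin{equation}\label{window}
p_1^{|J\cap(x,y]|}\exp\Big(\sum_iF(g_i)-F(w)+Cn^{2/3}\Big).
\end{equation}

Since $F(g)/g$ is nondecreasing, lengths with sum at most $g$ satisfy $\sum F(g_i)\le F(g)^+$. In particular $\sum_iF(g_i)\le F(w)$. We claim that if some $j\in J$ is deep in the window, then
\begin{equation}\label{gain}
\sum_iF(g_i)\le F(w)-\epsilon r.
\end{equation}
Put $g'=j-x\ge r$ and $g''=y-j\ge r$. The left side is at most $F(g')^++F(g'')^+$. If one of these two terms vanishes, their sum is at most $(1-\frac rw)F(w)\le F(w)-\epsilon r$. If neither does, then convexity and \eqref{F} give
$$
F(w)-F(g'')\ge F(g'+r)-F(r)\ge F(g')+r.
$$
This proves \eqref{gain}.

Taking the two partitions together, let $M_1$ be the number of windows that meet $J$, and let $M_2\ge1$ be the number in which $J$ has a deep point. Apart from the first and last windows of each partition, a window that meets $J$ intersects a window counted by $M_2$. Each window intersects at most two others. Hence $M_1\le3M_2+4\le7M_2$. Also, the number $\iota(J)$ of maximal intervals of $J$ is at most $CM_1$. Multiplying \eqref{window} over the windows, and taking the geometric mean of the bounds from the two partitions, we obtain
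$$
\sigma(J)\le p_1^{|J|}\exp\big(CM_1n^{2/3}-\tfrac12\epsilon rM_2\big)\le p_1^{|J|}e^{-cn\iota(J)}.
$$
Since $(1+\beta)p_1\le p$, the sum in question is at most $\sum_{i\ge1}(N^2e^{-cn})^i\to0$. \hfill$\square$
\medskip

\noindent\it Proof of (a-ii).\rm\ A uniform oriented diameter path has the form $vX_0,\dots,vX_N$, where $v$ is uniform on $S_n$ and independent of $X$. We apply \eqref{var} to the set of such paths with $X\in\T$. The vertex at time $\min J-1$ is uniform and independent of the letters. By rotation invariance, the quantity $\sigma(J)$ in \eqref{var} thus becomes $\sigma(J')/n!$, where $J'$ is the translate of $J$ beginning at 1.

Each $J'$ arises from at most $N$ sets $J$. Those $J'$ that meet $[r,N-r]$ are covered by Proposition \ref{bulk}. There are at most $N^4$ others, each with at most $2r$ elements. As $(1+\beta)/p\le n$, the variance in \eqref{var} is at most
$$
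\frac{2N^2}{n!}\big(o(1)+N^4n^{2r}\big)\to0.
$$
Since $\mu(\T)\to1$, it follows that $L\to1$ in $L^1(P)$. \hfill$\square$
\medskip

\noindent\it Proof of (b-ii) and (b-iii).\rm\ Fix $k$. Let $\T_k$ consist of those $X\in\T$ for which
$$
R(X_m,X_{N-m'})\le(2.4/n)^{m+m'}R_n,\quad\text{whenever }0\le m,m'\le r,\ m+m'>k.
$$
By stationarity and Proposition \ref{start}-i, $\lim_k\limsup_n\mu(\T_k^c)=0$. Let $A_k=[1,k]\cup(N-k,N]$, and define
$$
\eta_k=\sum_{X,Y\in\T_k:\ I(X,Y)\not\subset A_k}\mu(X)\mu(Y)p^{-|I(X,Y)|}.
$$
We bound $\eta_k$ by the second form of Lemma \ref{overlap}. The sets $J$ that meet $[r,N-r]$ contribute $o(1)$. Every other $J$ that occurs is $[1,m]\cup(N-m',N]$ with $m,m'\le r$ and $m+m'>k$, and for such $J$ we have $\mu(X\in\T_k,X_J=\xi)\le(2.4/n)^{m+m'}$. Since $2.4<\gamma_c$,
\begin{equation}\label{eta}
\limsup_{n\to\infty}\eta_k\le\sum_{j>k}(j+1)(2.4/\gamma)^j\to0,\quad\text{as }k\to\infty.
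\end{equation}

Let $\mathcal F_k$ be generated by the edges both of whose endpoints are within distance $k$ of id, or both within distance $k$ of $w_0$. Then
$$
E\big(L_{\T_k}-E(L_{\T_k}|\mathcal F_k)\big)^2=\sum_{X,Y\in\T_k}\mu(X)\mu(Y)\big(p^{-|I|}-p^{-|I\cap A_k|}\big)\le\eta_k,
$$
and so
\begin{equation}\label{local}
E\big|L-E(L|\mathcal F_k)\big|\le2\mu(\T_k^c)+\eta_k^{1/2}.
\end{equation}

Now $E(L|\mathcal F_k)$ is $p^{-2k}$ times the $\mu$-probability that the first $k$ and last $k$ edges of $X$ are open. By rotation and Proposition \ref{start}-ii, the law of the corresponding $2k$ letters is within $o(1)$ of $\rho^{\otimes2k}$. Therefore $E|E(L|\mathcal F_k)-B_kB_k'|\to0$, where
$$
B_k=\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{j=1}^k\frac{\rho_{i_j}}p\ 1_{\{\text{the path from id with letters }i_1,\dots,i_k\text{ is open}\}},
$$
and $B_k'$ is the independent copy defined from $w_0$.

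Explore these open paths one step at a time. The probability that two of them reach the same vertex is at most $\sum_{j\le k}\sum_{g=2}^kn^{j+g}g!\,p^{j+2g}\to0$; here $j$ is the length of the common initial part and $g$ is the length of the two branches. Until that happens, all edges examined are new. At each vertex, the values $i/n$ of the open letters converge to a Poisson process of intensity $\gamma$ on $[0,1]$. By Proposition \ref{start}-ii, $B_k\to W_k$ in distribution. Together with \eqref{eta} and \eqref{local}, this shows that $L\to WW'$ in distribution. By \eqref{LR}, $\TV\to E(1-WW')^+$.

We have $EW_k=1$ and $EW_{k+1}^2=1+\theta EW_k^2$, where $\theta=\frac{32}{3\pi^2\gamma}<1$. Thus $EW=1$ and $EW^2=(1-\theta)^{-1}$. The probability that $W=0$ is less than 1 and solves $z=e^{\gamma(z-1)}$, so it equals $1-\zeta$. Consequently $E(1-WW')^+\in(0,1)$ and $\liminf P(Z_n\ge1)\ge\zeta^2$. On the other hand, $Z_n\ge1$ requires open geodesics of length $k$ from id and from $w_0$. These events are independent, and each is at most as likely as survival for $k$ generations with Binomial$(n-1,p)$ offspring. Letting $k\to\infty$ gives $\limsup P(Z_n\ge1)\le\zeta^2$. This proves (b-ii).

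Finally, $\text{Var}(WW')\to0$ as $\gamma\to\infty$, so (b-iii) follows by monotonicity in $p$. \hfill$\square$
\medskip

\noindent\it Proof of (c-ii).\rm\ Given the tampered configuration $\omega$, let $Y$ be a conditionally independent copy of $X$. The triple $(\omega,X,Y)$ has probability
$$
P(\omega)\mu(X)\mu(Y)p^{-2N}1_{\{X,Y\text{ open}\}}/L(\omega).
$$
For $\delta>0$ we have $Q(L<\delta)\le\delta$. So the probability that $X$ and $Y$ share more than $2k$ edges is at most $\delta+2\mu(\T_k^c)+\eta_k/\delta$. It follows that $E|X\cap Y|=o(N)$. If $A$ is a set of $N$ edges chosen from $\omega$, possibly with extra randomness, then the Cauchy--Schwarz inequality gives
$$
E|A\cap X|\le\Big(N\,E\sum_e\text{Prob}(e\in X|\omega)^2\Big)^{1/2}=\big(N\,E|X\cap Y|\big)^{1/2}=o(N).
$$
\hfill$\square$

\noindent\it Proof of (c-i).\rm\ Now $\gamma<\gamma_c$. Choose a new $\epsilon>0$ with $\gamma_1\equiv e^{-3\epsilon}\gamma_c>\gamma$, and let $\ell=Tn$ with $T$ as in \eqref{T}. We claim that
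\begin{equation}\label{upper}
\mu\big(R(X_g)>(n/\gamma_1)^g\big)\le2Nn^{-10},\quad1\le g\le N.
\end{equation}
For $g\le n/\gamma_1$ this follows from $R(X_g)\le g!$. For the other $g\le2\ell$ it follows from \eqref{phi} and Proposition \ref{conc}.

For $g>2\ell$, cut $(0,g]$ into intervals with lengths in $[\ell,2\ell]$. Call a geodesic of length $g$ from id \emph{good} if, on each interval of length $w$, the endpoints of its piece are joined by at most $e^{\phi(w)+n^{2/3}}$ geodesics. Each successive piece can be chosen in at most $\binom{w+n}ne^{\phi(w)+n^{2/3}}\le\frac12(n/\gamma_1)^w$ ways, so there are at most $\frac12(n/\gamma_1)^g$ good geodesics. If $R(X_g)>(n/\gamma_1)^g$, then given $X_g$, the path $X_0\cdots X_g$ is good with probability at most $\frac12$. By Proposition \ref{conc} it fails to be good with probability at most $Nn^{-10}$. This proves \eqref{upper}.

By stationarity, with probability tending to 1 we have $R(X_i,X_j)\le(n/\gamma_1)^{j-i}$ for all $i<j$. Fix such an $X$. An edge of $X$ missed by an open network is bypassed by an open geodesic of some length $g\ge2$ that joins two vertices of $X$ and uses no edge of $X$. The expected number of such edges is at most
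$$
N\sum_{g\ge2}g\min\big(g!,(n/\gamma_1)^g\big)(\gamma/n)^g=O(1).
$$
Indeed, the terms of the sum with $g\le n/(4\gamma)$ decrease geometrically from $O(n^{-2})$, and the rest have an exponentially small total. \hfill$\square$

\section{Proof of Propositions \ref{conc} and \ref{start}}

Let $\Delta=\{(i,j):i,j\ge1,\ i+j\le n\}$ be the staircase diagram, with $i$ indexing the rows from the top. The \emph{level} of $(i,j)$ is $n+1-i-j$, and the cells of level 1 are the \emph{corners}. A \emph{labeling} places $1,\dots,N$ in the cells so that they decrease along rows and down columns.

We use the Edelman--Greene bijection \cite{EG} in the following form (see also \cite{ADHV}). At step $s$, the label $s$ is in a corner, and $a_s$ is the row of that corner. Remove this label. Repeatedly slide into the empty cell the smaller of the labels directly above it and directly to its left, and put $N+s$ in $(1,1)$ once that cell is empty. The map to $(a_1,\dots,a_N)$ is a bijection from labelings to sorting networks. Labels move only down and to the right. So if $s$ starts in row $i_s$ at level $h_s$, then
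\begin{equation}\label{exit}
0\le a_s-i_s<h_s.
\end{equation}

Call $D\subset\Delta$ \emph{closed} if $\Delta\setminus D$ is a Young diagram, and let $K_i(D)$ be the number of its cells in row $i$. The \emph{blocks} of $D$ are its portions in the maximal runs of consecutive nonempty rows. The set $D_g$ of cells initially carrying $1,\dots,g$ is closed.

During the first $g$ steps, each slide passes first through labels at most $g$ from a single block, and afterwards only through larger labels. Hence the labels of a block $B$ leave through corners in the rows of $B$. The letters they produce depend only on $B$ and on the relative order of its labels. This locality is also the basis of \cite{ADHV,GR}. Let $u_B$ be the product of the corresponding transpositions. Letters from different blocks differ by at least 2, so the reduced words of $X_g$ are the shuffles of those of the $u_B$. Thus
\begin{equation}\label{blocks}
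\log R(X_g)=\log g!-\sum_{B}Y_B,\qquad Y_B\equiv\log\frac{|B|!}{R(u_B)}\in[0,\log|B|!],
\end{equation}
where the sum is over the blocks of $D_g$.

Let $y$ be uniform on the polytope of those points of $[0,1]^\Delta$ that are nonincreasing along rows and columns. The ranks of its coordinates form a uniform labeling. This labeling is independent of the order statistics, which are those of $N$ independent uniform variables. In particular, the size of $D(t)=\{v:y_v\le t\}$ is Binomial$(N,t)$ and is independent of the labeling.

Let $H(\lambda)$ be the product of the hook lengths of a Young diagram $\lambda$. By the hook formula, $\lambda$ has $|\lambda|!/H(\lambda)$ labelings, and its polytope has volume $1/H(\lambda)$. We need the following inequality, which we prove at the end of the section.

\begin{lemma}\label{hook}
Every Young diagram $\lambda\subset\Delta$ satisfies $H(\Delta)/H(\lambda)\le n^{N-|\lambda|}$.
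\end{lemma}

Let $D$ be closed. Keeping only the order constraints inside $\Delta\setminus D$ and inside the rows of $D$, we obtain from the lemma that
\begin{equation}\label{contain}
\text{Prob}\big(D\subset D(t)\big)\le\frac{H(\Delta)}{H(\Delta\setminus D)}\prod_i\frac{t^{K_i(D)}}{K_i(D)!}\le\prod_i\frac{(nt)^{K_i(D)}}{K_i(D)!}.
\end{equation}

\noindent\bf Proof of Proposition \ref{conc}.\rm\ Let $t=g/N$, so that $nt\le3K$. Call an event \emph{negligible} if its probability decays faster than every power of $n$, uniformly in $g\le Kn$.

We first show that the blocks of $D(t)$ are small. Fix $m$ so large that
$$
(m+1)\prod_{k=1}^{m+1}\frac{(6K)^k}{k!}\le\frac12 .
$$
Consider the cells weakly above and to the left of the corner of row $i$. Let $C_i$ be the set of those of level at most $m$. Call $i$ \emph{obstructed} if one of those of level $m+1$ lies in $D(2t)$. In that case $D(2t)$ contains one of at most $m+1$ closed triangles, with row lengths $m+1,m,\dots,1$, lying in the rows $[i-m,i+m]$. Take $M$ rows at mutual distances at least $2m+1$. By \eqref{contain}, any given $j$ of them are all obstructed with probability at most $2^{-j}$.

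Condition on $y$ outside the corresponding sets $C_i$; this determines which rows are obstructed. The restrictions of $y$ to the $C_i$ become independent, each uniform on a convex body $\mathcal C_i$ of dimension at most $m^2$. Suppose $i$ is unobstructed. Replacing every coordinate of a point of $\mathcal C_i$ by its maximum with $2t$ gives a point $z\in\mathcal C_i$. The corner coordinate exceeds $t$ almost everywhere on $\frac12(z+\mathcal C_i)\subset\mathcal C_i$. So row $i$ of $D(t)$ is empty with conditional probability at least $\alpha=2^{-m^2}$. The probability that none of the $M$ rows is empty is thus at most
$$
E\prod_i\big(1-\alpha+\alpha1_{\{i\text{ obstructed}\}}\big)\le(1-\alpha/2)^M.
$$
Call a block \emph{small} if it has at most $\log^2n$ rows. It follows that the event that some block of $D(t)$ is not small is negligible. A small block has at most $\log^4n$ cells, so $0\le Y_B\le\Lambda/2$, where $\Lambda=\log^5n$.

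Given $D(t)$, the relative orders in its blocks are independent and uniform. So the $Y_B$ are independent, with means $\psi(B)$ depending only on $B$. Let $\Psi$ be the sum of $\psi(B)$ over the small blocks of $D(t)$. There are fewer than $n$ blocks, so by Hoeffding's inequality the event $|\sum_BY_B-\Psi|>n^{2/3}/6$ is negligible.

To control $\Psi$ we compare it with $|D(t)|$, using an exponential version of a device of Newman \cite{N}. Adding a cell to a closed set replaces at most two blocks by one, and so changes $\Psi$ by at most $\Lambda$. Hence both of the centered variables
$$
U_\pm=\Lambda(|D(t)|-g)\pm(\Psi-E\Psi)
$$
are nondecreasing functions of $D(t)$, and thus nonincreasing functions of $y$. The polytope is closed under coordinatewise maxima and minima. By the FKG inequality for densities \cite{KR}, functions of $y$ that are monotone in the same direction are therefore nonnegatively correlated. With $z=\pm(\Lambda\sqrt n)^{-1}$, this gives
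$$
Ee^{zU_+}\,Ee^{zU_-}\le Ee^{2z\Lambda(|D(t)|-g)}\le e^{4z^2\Lambda^2g}\le e^{4K}.
$$
Each factor on the left is at least 1 by Jensen's inequality, and so each is at most $e^{4K}$. As $\Psi-E\Psi=\frac12(U_+-U_-)$, the event $|\Psi-E\Psi|>n^{2/3}/6$ is negligible.

The event $|D(t)|=g$ has probability at least $1/(N+1)$ and is independent of the labeling. Conditioning on it and using \eqref{blocks}, we see that outside a negligible event $\log R(X_g)$ is within $n^{2/3}/3$ of a constant. Since $0\le\log R(X_g)\le\log g!$, the mean $\phi(g)$ is within $n^{2/3}/3+o(1)$ of that constant. \hfill$\square$
\medskip

\noindent\bf Proof of Proposition \ref{start}.\rm\ For (i), let $\mathbf i=(i_1,\dots,i_m)$ list the initial rows of the labels $1,\dots,m$. It determines their cells, and hence $\mathbf a=(a_1,\dots,a_m)$. By the hook formula and Lemma \ref{hook}, each value of $\mathbf i$ has probability $\mu(\mathbf i)\le(\frac n{N-m})^m$. The quantity to be bounded is $\mu(\mathbf a)=R(X_m,w_0)/R_n$.

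Put $f(\mathbf i)=\prod_{s\le m}(1+a_s-i_s)^{-4}$. By \eqref{exit}, the sum of $f(\mathbf i)$ over all $\mathbf i$ producing a given $\mathbf a$ is at most $(\sum_{d\ge1}d^{-4})^m\le1.09^m$. Therefore the event $\mu(\mathbf i)<1.1^{-m}f(\mathbf i)\mu(\mathbf a)$ has probability at most $(1.09/1.1)^m\le e^{-m/200}$. Let $\Pi=\prod_{s\le m}h_s=\prod_iK_i(D_m)!$. Outside this event, \eqref{exit} gives
\begin{equation}\label{word}
\mu(\mathbf a)\le\Big(\frac{1.1n}{N-m}\Big)^m\Pi^4 .
\end{equation}

To estimate $\Pi$, take $t=m/N$, so that $nt\le3m/n\le\frac12$. Let $A$ be a set of rows, and let $k_i\ge2$ for $i\in A$. Apply \eqref{contain} to the smallest closed set having at least $k_i$ cells in row $i$ for all $i\in A$, if there is one. The sequence $(nt)^k/k!$ is nonincreasing, and $m$ is a median of $|D(t)|$. Hence
$$
\mu\big(K_i(D_m)\ge k_i\text{ for all }i\in A\big)\le2\prod_{i\in A}\frac{(nt)^{k_i}}{k_i!}.
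$$
Multiplying by $\prod k_i!$ and summing over $A$ and the $k_i$, we get
$$
E_\mu\Pi\le2\Big(1+\sum_{k\ge2}(nt)^k\Big)^n\le2e^{18m^2/n}\le2e^{m/200}.
$$
So $\Pi>e^{m/100}$ with probability at most $2e^{-m/200}$. Since $\frac n{N-m}\sim\frac2n$ and $2.2e^{0.04}<2.4$, part (i) follows from \eqref{word}.

For (ii), let $b_i=\binom{2i}i4^{-i}$. Wallis' inequalities state that
\begin{equation}\label{wallis}
\big(\pi(i+\tfrac12)\big)^{-1/2}\le b_i\le(\pi i)^{-1/2}.
\end{equation}
In a uniform labeling of a diagram $\lambda$, the smallest label occupies a given removable cell with probability $|\lambda|^{-1}\prod\frac h{h-1}$. Here the product is over the hook lengths $h$ of the other cells in its row and column. For $\lambda=\Delta$ this gives $\rho_i=4i(n-i)b_ib_{n-i}/N$, as in \cite{AHRV}, and the first two assertions follow.

Removing other corners of $\Delta$ decreases $|\lambda|$ and these hook lengths, and so can only increase the probability. Thus any given sequence of distinct letters $j_1,\dots,j_m$ has probability at least $\rho_{j_1}\cdots\rho_{j_m}$. These products have sum $1-o(1)$, which proves the last assertion. \hfill$\square$
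\medskip

It remains to prove Lemma \ref{hook}. As in \cite{LS}, we view the hook product as a logarithmic energy.
\medskip

\noindent\bf Proof of Lemma \ref{hook}.\rm\ Put $x_i=\lambda_i+n-i$, for $1\le i\le n$. The Frobenius form of the hook formula is
$$
H(\lambda)^{-1}=\prod_{i<j}(x_i-x_j)\Big/\prod_ix_i!.
$$
For $\Delta$, these points form the set $\mathcal E=\{0,2,\dots,2n-2\}$. Let $\nu=1_{\{x_1,\dots,x_n\}}-1_{\mathcal E}$, and let $k$ be the number of odd $x_i$. Then $\sum\nu=0$ and $\sum\nu^2=2k$. Expanding around $\mathcal E$ gives
\begin{equation}\label{energy}
\log\frac{H(\Delta)}{H(\lambda)}=\sum_x\nu(x)\Phi(x)+\frac12\sum_{x\ne x'}\nu(x)\nu(x')\log|x-x'|,
\end{equation}
where, with the convention $(-1)!!=0!!=1$,
$$
e^{\Phi(x)}=\frac1{x!}\prod_{x'\in\mathcal E,\,x'\ne x}|x-x'|=\frac{(2n-2-x)!!}{(x-1)!!},\quad0\le x\le2n-2.
$$

For $0<z<1$, the Poisson kernel $\sum_dz^{|d|}e^{\sqrt{-1}\,d\vartheta}$ is at least $\frac{1-z}{1+z}$. Hence $\sum_{x,x'}\nu(x)\nu(x')z^{|x-x'|}\ge2k\frac{1-z}{1+z}$, and so
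$$
\sum_{x\ne x'}\nu(x)\nu(x')\big(z-z^{|x-x'|}\big)\le2k\Big(1-z-\frac{1-z}{1+z}\Big)=2k\,\frac{z(1-z)}{1+z}.
$$
Integrate this against $\frac{dz}{z\log(1/z)}$, using the Frullani and Wallis identities
$$
\int_0^1\frac{(z-z^d)\,dz}{z\log(1/z)}=\log d,\qquad\int_0^1\frac{(1-z)\,dz}{(1+z)\log(1/z)}=\log\frac\pi2 .
$$
It follows that the second term in \eqref{energy} is at most $k\log\frac\pi2$. Setting $\tilde\Phi(x)=\Phi(x)+1_{\{x\text{ odd}\}}\log\frac\pi2$, we obtain
\begin{equation}\label{tele}
\log\frac{H(\Delta)}{H(\lambda)}\le\sum_{i=1}^n\big(\tilde\Phi(x_i)-\tilde\Phi(2n-2i)\big).
\end{equation}
By \eqref{wallis},
$$
e^{\Phi(2i-1)-\Phi(2i)}=4i(n-i)b_ib_{n-i}\le\frac{2n}\pi,\qquad e^{\Phi(2i)-\Phi(2i+1)}=\frac1{b_ib_{n-1-i}}\le\frac{\pi n}2.
$$
Thus $\tilde\Phi(x-1)-\tilde\Phi(x)\le\log n$ for $1\le x\le2n-2$. The differences $2n-2i-x_i$ are nonnegative and have sum $N-|\lambda|$, so the lemma follows from \eqref{tele}. \hfill$\square$

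\end{document}
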